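\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of the chromatic expansion of the Penrose polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ellis-Monaghan and Moffatt states that the Penrose polynomial of a plane graph is the sum of the chromatic polynomials of the duals of its partial Petrials. We prove it by interchanging two sums. When the chromatic polynomials are expanded over spanning subgraphs, a subgraph that contains an edge cannot detect whether that edge was twisted, so in the alternating sum only the edgeless subgraphs survive. The Jordan curve theorem then removes the signs. The proof uses no $k$-valuations, no bijection between colourings and no induction.
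\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

The Penrose polynomial $P(G;\la)$ has its origin in Penrose's tensor calculus for counting the edge $3$-colourings of plane cubic graphs \cite{Pen71}. It is defined by an alternating sum, yet for a plane graph its values at positive integers are never negative. Aigner \cite{Ai97} showed that they are at least the corresponding values of the chromatic polynomial $\chi(G^*;\la)$ of the dual. Ellis-Monaghan and Moffatt \cite[Theorem~7.2]{EMM13} explained this inequality by an exact formula: for every plane graph $G$,
\begin{equation}\label{e.main}
P(G;\la)=\sum_{A\subseteq E(G)}\chi\big((G^{\tau(A)})^*;\la\big),
\end{equation}
where $G^{\tau(A)}$ is obtained from $G$ by half-twisting the edges in $A$. In this paper we give a short, self-contained proof of \eqref{e.main}.

The original proof passes through certain edge colourings of the medial graph, called admissible $k$-valuations. It starts from the theorem that $P(G;k)$ counts these (Jaeger \cite[Proposition~13]{Ja90}, see also \cite[Proposition~4]{Ai97}), which is reproved in \cite{EMM13} by an induction on the edges followed by a parity argument. A bijection then turns the valuations into proper face colourings of the graphs $G^{\tau(A)}$, and this gives \eqref{e.main} at each positive integer. The same route leads in \cite[Theorem~5.3]{EMM15} to a signed version of \eqref{e.main} for all embedded graphs, which Chun, Moffatt, Noble and Rueckriemen \cite{CMNR} carried over to delta-matroids. Baldridge and McCarty \cite{BM} relate the Penrose polynomial to these face colourings through a homology theory. Most recently, Kauffman, Silver and Williams \cite[Sections~3 and~4]{KSW} gave an elementary treatment in terms of link diagrams. They define their polynomial as a count of colourings, expand it into chromatic polynomials by a bijection, and quote the valuation theorem to identify it with $P(G;\la)$.

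Our proof needs neither the valuation theorem nor the bijection. We substitute Whitney's subgraph expansion \cite{Wh32} for each chromatic polynomial and sum over $A$ first. The edgeless subgraphs give the definition of $P(G;\la)$, and everything else cancels in pairs. Apart from Whitney's expansion, the only result used is the Jordan curve theorem.

We have not seen this argument elsewhere, but its parts have precedents. The closing parity step is not new: it appears in \cite[Section~6]{EMM13} and in \cite[Section~5]{KSW}. Our cancellation is a polynomial counterpart of the cancellation of monochromatic vertices in the proof of \cite[Theorem~6.8]{EMM13}. The configurations that it counts, in which all four corners of an edge are linked, occur in the work of Ellis-Monaghan, Kauffman and Moffatt \cite{EKM} as edges contracted to a point.

Section~\ref{s.def} fixes the definitions, and Section~\ref{s.proof} contains the proof. In Section~\ref{s.cons} we record what else the argument gives, and finish with the applications to colouring.

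\section{Preliminary definitions}\label{s.def}

Graphs are finite. They may be disconnected, and may have loops, bridges and multiple edges.

\subsection{Embedded graphs, duals and partial Petrials}
We describe an embedded graph $G$ as a \emph{ribbon graph}. This is a surface with boundary made from vertex discs and edge discs, each edge disc being glued to the vertex discs along two arcs of its boundary, called its \emph{ends}. All of the ends are disjoint. The other two boundary arcs of an edge are its \emph{sides}, and the boundary components of $G$ are its \emph{faces}. If $G$ has genus zero it is \emph{plane}, and we then regard it as a subset of the plane.

We need the \emph{dual} $G^*$ only as an abstract graph. It has a vertex for each face of $G$ and, for each $e\in E(G)$, an edge $e$ joining the faces that contain the two sides of $e$. For $A\subseteq E(G)$, the \emph{partial Petrial} $G^{\tau(A)}$ is formed by ungluing one end of each edge in $A$ and gluing it back in the reverse direction. We abbreviate
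\[ D_A:=(G^{\tau(A)})^*. \]

\subsection{Penrose states}
Removing the ends of the edges from the boundaries of the vertex discs leaves a set of \emph{vertex arcs}. (For an isolated vertex, the vertex arc is a whole circle.) Name the four \emph{corners} of an edge $e$ so that its ends are $ab$ and $a'b'$, and its sides are $aa'$ and $bb'$. Given $A\subseteq E(G)$, draw two \emph{strands} in $e$:
\begin{itemize}
\item the sides $aa'$ and $bb'$, if $e\notin A$;
\item the diagonals $ab'$ and $ba'$, crossing once, if $e\in A$.
\end{itemize}
Each corner lies on one vertex arc and one strand. The vertex arcs and strands therefore form a family $s_A$ of closed curves on $G$, which run straight through the $|A|$ crossings and have no other multiple points. Write $c(s_A)$ for the number of curves.

The $s_A$ are the \emph{Penrose states} of the medial graph of $G$. In the terminology of \cite{EMM13}, $s_A$ has a crossing at each edge of $A$ and a white split at every other edge.

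\begin{definition}[\cite{Ai97,EMM13}]\label{d.pen}
The \emph{Penrose polynomial} of an embedded graph $G$ is
\[ P(G;\la):=\sum_{A\subseteq E(G)}(-1)^{|A|}\la^{c(s_A)}. \]
\end{definition}

Regluing the end $a'b'$ in reverse interchanges the points at which the two sides of $e$ arrive. So the curves of $s_A$ are the faces of $G^{\tau(A)}$, with the strands as the sides. In other words, \emph{the vertices of $D_A$ are the curves of $s_A$, and the edge $e$ of $D_A$ joins the curves that carry the two strands of $e$.}

\subsection{The chromatic polynomial}
For a graph $H$ and $B\subseteq E(H)$, let $k_H(B)$ be the number of components of the spanning subgraph $(V(H),B)$. Whitney's expansion \cite{Wh32} of the chromatic polynomial is
\begin{equation}\label{e.whitney}
\chi(H;\la)=\sum_{B\subseteq E(H)}(-1)^{|B|}\la^{k_H(B)}.
\end{equation}
This is inclusion--exclusion, since exactly $n^{k_H(B)}$ assignments of $n$ colours to the vertices make every edge of $B$ monochromatic. The polynomial $\chi(H;\la)$ is zero if $H$ has a loop, and is monic otherwise.

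\section{The Penrose polynomial as a sum of chromatic polynomials}\label{s.proof}

We prove the plane identity together with its signed form.

\begin{theorem}[Ellis-Monaghan and Moffatt \cite{EMM13,EMM15}]\label{t.main}
For every embedded graph $G$,
\begin{equation}\label{e.signed}
P(G;\la)=\sum_{A\subseteq E(G)}(-1)^{|A|}\chi\big((G^{\tau(A)})^*;\la\big).
\end{equation}
If $G$ is plane, then the terms with $|A|$ odd vanish, and so
\[ P(G;\la)=\sum_{A\subseteq E(G)}\chi\big((G^{\tau(A)})^*;\la\big). \]
\end{theorem}

\begin{proof}
For $A,B\subseteq E(G)$, put $k(A,B):=k_{D_A}(B)$. This is the number of pieces obtained by linking the vertex arcs along the strands of $s_A$, and also linking the two strands of each $e\in B$ to each other. At an edge $e\in B$ the effect is to link all four corners, whether the strands are sides or diagonals. Hence
\begin{equation}\label{e.key}
k(A,B)=k(A\triangle\{e\},B)\qquad\text{whenever } e\in B.
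\end{equation}
By \eqref{e.whitney},
\[
\sum_{A}(-1)^{|A|}\chi(D_A;\la)=\sum_{B}(-1)^{|B|}\sum_{A}(-1)^{|A|}\la^{k(A,B)}.
\]
If $B\neq\emptyset$, fix $e\in B$. By \eqref{e.key}, the terms $A$ and $A\triangle\{e\}$ of the inner sum cancel. If $B=\emptyset$, then $k(A,B)=c(s_A)$ and the inner sum is $P(G;\la)$. This proves \eqref{e.signed}.

Now let $G$ be plane, and suppose that $\chi(D_A;\la)\neq0$. Then $D_A$ has no loop, so no curve of $s_A$ crosses itself. Thus $s_A$ consists of simple closed curves in the plane. By the Jordan curve theorem any two of them cross an even number of times, and so the total number of crossings, $|A|$, is even.
\end{proof}

\begin{example}
Let $G$ be the plane graph with two vertices joined by three edges $e,f,g$. The state $s_A$ has $3,2,1,1$ curves for $|A|=0,1,2,3$ respectively, so
\[ P(G;\la)=\la^3-3\la^2+3\la-\la=\la(\la-1)(\la-2). \]
To see the cancellation, take $B=\{e\}$. The graph $D_\emptyset$ is a triangle, while $D_{\{e\}}$ has two vertices and $e$ is a loop in it. Hence $k(\emptyset,B)=k(\{e\},B)=2$, and the other six values of $k(A,B)$ are all $1$. Every $D_A$ other than the triangle has a loop, so the right-hand side of \eqref{e.main} is also $\la(\la-1)(\la-2)$.
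\end{example}

\section{Further identities and colourings}\label{s.cons}

The coefficients $(-1)^{|B|}$ played no part in the cancellation, so they can be replaced by arbitrary edge weights. Let
\[ Z(H;\la,\mathbf{x}):=\sum_{B\subseteq E(H)}\la^{k_H(B)}\prod_{e\in B}x_e \]
be the Potts model partition function, or multivariate Tutte polynomial, of $H$.

\begin{corollary}
For every embedded graph $G$ and all weights $\mathbf{x}=(x_e)_{e\in E(G)}$,
\[ P(G;\la)=\sum_{A\subseteq E(G)}(-1)^{|A|}Z(D_A;\la,\mathbf{x}). \]
\end{corollary}
\begin{proof}
Sum over $A$ first. By \eqref{e.key}, only $B=\emptyset$ contributes.
\end{proof}

Definition~\ref{d.pen} and Equation~\eqref{e.signed} are thus two values, at $x_e=0$ and at $x_e=-1$, of an expression that does not depend on $\mathbf{x}$.

Planarity was used only to find a loop in $D_A$ when $|A|$ is odd. This property is exactly what is required.

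\begin{corollary}
An embedded graph $G$ satisfies \eqref{e.main} if and only if $D_A$ has a loop for every $A\subseteq E(G)$ of odd size.
\end{corollary}
\begin{proof}
By \eqref{e.signed}, the two sides of \eqref{e.main} differ by $2\sum_{|A|\text{ odd}}\chi(D_A;\la)$. Each summand is zero or monic, so the sum vanishes only when every summand does.
\end{proof}

We end by recovering Aigner's inequality and the reformulation of the Four Colour Theorem from \cite[Corollary~7.3]{EMM13}.

\begin{corollary}[\cite{Ai97,EMM13}]\label{c.col}
Let $G$ be a plane graph and $n$ be a positive integer. Then $P(G;n)\geq\chi(G^*;n)$. Moreover, $P(G;n)>0$ if and only if $(G^{\tau(A)})^*$ has a proper $n$-colouring for some $A\subseteq E(G)$.
\end{corollary}
\begin{proof}
At $\la=n$ every term of \eqref{e.main} is non-negative, and the term $A=\emptyset$ is $\chi(G^*;n)$.
\end{proof}

Fix $n\in\{3,4\}$. By \cite[Corollary~9]{Ai97}, the Four Colour Theorem is equivalent to the assertion that $P(G;n)>0$ for all connected, bridgeless plane graphs $G$. By Corollary~\ref{c.col}, it is therefore equivalent to the assertion that each such graph has a partial Petrial whose dual is $n$-colourable.

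\end{document}
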